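\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{bm}

\title{The Mackey deformation in mixed and positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
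\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RInd}{\operatorname{RInd}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\begin{abstract}
We show that the Mackey analogy between a real semisimple group and its Cartan motion group holds in mixed and positive characteristic. For an odd very good prime $p$, we use tilting modules to define a Hecke algebra of the Mackey deformation over the Witt vectors of $\overline{\mathbb F}_p$. We prove that it is filtered by idempotent ideals whose layers are Morita equivalent to explicit skew group rings, independent of the deformation parameter. This gives a modular Mackey bijection, and semiorthogonal decompositions with identical components for the derived categories of $(\fg,K)$-modules and $(\fg_0,K)$-modules. We also prove that in characteristic $p$ the analogy is realized by a functor: the finite length $(\fg_0,K)$-modules form a direct factor of the category of finite length $(\fg,K)$-modules.
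\end{abstract}

\maketitle

\section*{Introduction}

Mackey \cite{Mackey} proposed that the representations of a real reductive group should be described by those of its Cartan motion group. Higson \cite{Higson1,Higson2} made this a theorem for complex groups, and Afgoustidis \cite{Afgoustidis} constructed the corresponding bijection for all real groups. An algebraic account was recently given by Gaudillot-Estrada \cite{GE}, using the family of Harish-Chandra pairs of \cite{BHS} that contracts $(\fg,K)$ to $(\fg_0,K)$. The Hecke algebra of the family is filtered by $K$-types, and the primitive spectrum of each layer is shown not to vary. Whether the layers are constant as algebras is left open there.

These results are tied to the complex numbers, since they rest on complete reducibility for $K$ and on the classification of admissible representations. Yet the pairs involved are defined over the integers. Integral Harish-Chandra modules arise in arithmetic \cite{Harder,HJ}, and the modular theory of complex groups, that is, of Harish-Chandra bimodules, is an active subject \cite{BR,Losev,GTW}. In this paper we determine the structure of the Mackey deformation for every real form, in mixed characteristic and modulo $p$. The layers turn out to be constant as algebras, already over the integral base. Modulo $p$ there is a further phenomenon: the motion group's category sits inside that of the reductive group.

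Let $G$ be a simply connected semisimple group, let $\theta$ be the Cartan involution of one of its real forms, and write $K=G^\theta$ and $\fg=\fk\oplus\fs$. We view these objects over the ring $\OO$ of Witt vectors of $\kk=\overline{\mathbb F}_p$, where $p$ is odd and very good for $G$. For symplectic and spin groups, this allows every odd prime. The Mackey deformation is the Lie algebra $\bm\fg=\fk[t]\oplus t\fs[t]$ over $\OO[t]$.

Irreducible representations of $K$ are not the right building blocks over $\OO$, and we replace them by the indecomposable tilting modules $T_\mu$. Set
\[
\bm P_\mu=U(\bm\fg)\otimes_{U(\fk)}T_\mu,\qquad
\bm H=\bigoplus_{\tau,\mu}\Hom_{\bm\fg,K}(\bm P_\tau,\bm P_\mu),
\]
and let $e_\mu$ be the identity of $\bm P_\mu$. Over $\CC$, the algebra $\bm H$ is Morita equivalent to the Hecke algebra of \cite{GE}. Let $r_0<r_1<\cdots$ be the values of Vogan's lambda-norm on dominant weights, let $\varepsilon_n$ be the sum of the $e_\mu$ of norm $r_n$, and let $\bm J_n$ be the ideal generated by $\varepsilon_0,\dots,\varepsilon_n$. We put $\bm J_{-1}=0$ and
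\[
\bm A_n=\bm H/\bm J_{n-1},\qquad \bm\Delta_n=\bm A_n\varepsilon_n,\qquad
\bm\Delta'_n=\varepsilon_n\bm A_n,\qquad \bm B_n=\varepsilon_n\bm A_n\varepsilon_n.
\]
Vogan's theory divides the weights of norm $r_n$ into packets, indexed by a finite set $\mathcal C_n$ of cuspidal data. Each datum $\sigma$ comes with a free $\OO$-module $\fa_\sigma$ and a Weyl group $R_\sigma\ltimes W'_\sigma$ acting on it. We write $C_\sigma=S(\fa_\sigma)^{W'_\sigma}$ and $B_\sigma=R_\sigma\ltimes C_\sigma$.

\begin{theoremintro}\label{main}
The following holds for every $n\in\mathbb N$.
\begin{enumerate}
\item The $\OO[t]$-module $\bm H/\bm J_n$ is free.
\item There is an explicit isomorphism of graded $\OO[t]$-algebras
\[
\bm B_n\longrightarrow\prod_{\sigma\in\mathcal C_n}B_\sigma[t],
\]
and every $C_\sigma$ is a polynomial ring over $\OO$.
\item The $\bm B_n$-modules $e_\tau\bm\Delta_n$ and $\bm\Delta'_ne_\tau$ are finitely generated and projective for all $\tau$, and multiplication is an isomorphism
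\[
\bm\Delta_n\otimes_{\bm B_n}\bm\Delta'_n\longrightarrow\bm J_n/\bm J_{n-1}.
\]
\end{enumerate}
\end{theoremintro}

By (1), the theorem survives every base change. Over $\CC$ it settles the constancy question of \cite{GE}, with the lambda-norm in place of the length of $K$-types. The filtration is of the kind studied by Kato \cite{Kato} and Kleshchev \cite{Kleshchev}, with skew group rings in place of polynomial rings.

For $z\in\kk$, let $\fg_z$ and $H^z$ be the specializations of $\bm\fg$ and $\bm H$ at $t=z$ over $\kk$. Thus $\fg_z\cong\fg_\kk$ for $z\neq0$, and $\fg_0=\fk_\kk\ltimes\fs_\kk$. The first consequence is a modular form of Vogan's classification and of the Mackey bijection.

\begin{corollaryintro}\label{bijection}
For every $z\in\kk$, the simple $H^z$-modules are in bijection with the pairs formed by a cuspidal datum $\sigma$ and a simple $B_\sigma\otimes\kk$-module. The resulting bijection between simple $H^1$-modules and simple $H^0$-modules induces a homeomorphism of primitive spectra on each layer.
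\end{corollaryintro}

In characteristic $p$, modules over $H^z$ are not the same thing as $(\fg_z,K)$-modules, but the two are derived equivalent (Proposition \ref{derived}). Let $D^b(\fg_z,K)$ be the bounded derived category of finitely generated $(\fg_z,K)$-modules over $\kk$.

\begin{corollaryintro}\label{sod}
The category $D^b(\fg_z,K)$ has a semiorthogonal decomposition whose components are the categories $D^b(B_\sigma\otimes\kk)$, one for each cuspidal datum. Hence $D^b(\fg,K)$ and $D^b(\fg_0,K)$ have the same additive invariants, provided these commute with filtered colimits. This applies to algebraic $K$-theory and to Hochschild, cyclic and topological Hochschild homology.
\end{corollaryintro}

Our second theorem concerns the abelian categories. We write $\mathrm{St}$ for the Steinberg module of $G_\kk$, $\ell$ for the rank of $G$, and $(1)$ for the Frobenius twist.

\begin{theoremintro}\label{frobenius}
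Over $\kk$, the following holds.
\begin{enumerate}
\item The category of finite length $(\fg_0,K)$-modules is equivalent to a direct factor of the category of finite length $(\fg,K)$-modules. The equivalence sends a $K$-module $V$, with $\fs$ acting by zero, to $\mathrm{St}\otimes V^{(1)}$.
\item Every closed $K$-orbit $O\subset\fs^*$ has $p^\ell$ associated $(\fg,K)$-modules $\mathcal E$, which are vector bundles on $O^{(1)}$, with the following property. As $O$, $\mathcal E$ and the simple $(\fg_0,K)$-module $Y$ supported on $O$ vary, the modules $\mathcal E\otimes_{\mathcal O(O^{(1)})}Y^{(1)}$ run exactly once through the simple $(\fg,K)$-modules.
\end{enumerate}
\end{theoremintro}

Statement (1) is false over $\CC$ for every noncompact group. There a block of Harish-Chandra modules has finitely many simple objects, while the block of the trivial $(\fg_0,K)$-module has infinitely many.

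Let us indicate what we borrow. From the complex theory we use Vogan's results on fine $K$-types \cite{Vogan} and Delorme's theorem \cite{Delorme}, the latter only for principal series of quasi-split groups. At $t=0$, the combination of a zonotope with Koszul complexes is the method of \v Spenko and Van den Bergh for quotient stacks in characteristic zero \cite{SVdB}; see also \cite{BPT}. The vanishing statement in Proposition \ref{standard} is a relative of those in \cite{Broer,KLT,DV}, and quasi-hereditary structures on the modular nilpotent cone appear in \cite{Achar}. Theorem \ref{frobenius} follows the Azumaya algebra approach of \cite{BMR}; for complex groups, compare \cite{BR,Losev,GTW}. We do not treat bad primes, the prime $2$, or disconnected groups $K$.

Section \ref{sec1} sets up the integral Hecke algebra. Section \ref{sec2} constructs integral Harish-Chandra homomorphisms. In Section \ref{sec3} we prove Theorem \ref{main}, first modulo $(p,t)$ and then by lifting, and we deduce the corollaries. Section \ref{sec4} proves Theorem \ref{frobenius}. Appendix \ref{appA} records a form of Nakayama's lemma, and Appendix \ref{appB} compares derived categories.

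\section{The integral Mackey deformation and its Hecke algebra}\label{sec1}

We fix integral models (Subsection \ref{models}), recall the facts on good filtrations that replace complete reducibility (Subsection \ref{good}), and show that the Hecke algebra commutes with specialization (Subsection \ref{hecke}).

\subsection{Conventions on symmetric pairs}\label{models}
Fix an embedding $\OO\subset\CC$. Let $G$ be a pinned simply connected semisimple group over $\OO$, with maximal torus $\mathsf T_G$. Up to conjugacy, a complexified Cartan involution is the product of a pinned automorphism and of conjugation by an element of order at most $2$ of the adjoint torus fixed by it \cite[VI.8]{Knapp}. We take $\theta$ of this form, so it is defined over $\mathbb Z$.

The prime $p$ is odd and very good. This means that $p\nmid n+1$ if $G$ has a factor of type $A_n$, that $p\ne3$ if it has an exceptional factor, and that $p\neq5$ if it has a factor of type $E_8$. The group $K=G^\theta$ is smooth, and its fibers are connected reductive \cite[8.2]{Steinberg}. It has the split maximal torus $\mathsf T=\mathsf T_G^\theta$, and it inherits a positive system from $G$. We write $X$ for the weights of $\mathsf T$, $X^+$ for the dominant ones, $W_K$ for the Weyl group and $\rho_c$ for the half sum of the positive roots of $K$.

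The Lie algebra $\fg_\kk$ has a nondegenerate form invariant under $G$ and $\theta$, by which we identify $\fs_\kk$ with its dual when convenient. An element of $\fs_\kk$ is $K$-unstable if and only if it is nilpotent, and its orbit is closed if and only if it is semisimple \cite{Levy}.

Distinct roots of $G$ have distinct differentials over $\kk$. Indeed, the root lattice has index prime to $p$ in the weight lattice, so otherwise their difference would be $p$ times an element of the root lattice. In each simple factor this is excluded by lengths, since $2\sqrt2<3$ and, for type $G_2$, $2\sqrt3<5$.

\begin{convention}
We write $\Lambda=\OO[t]$, graded by $\deg t=1$. The \textbf{reduction} of a $\Lambda$-module is its quotient by $(p,t)$. A subscript $\kk$ or $\CC$ denotes extension of scalars from $\OO$.
\end{convention}

\subsection{Good filtrations and tilting modules}\label{good}
Over $\kk$, modules with a good filtration have no higher cohomology. They are stable under direct summands, tensor products and restriction to Levi subgroups \cite[II.4]{Jantzen}. They are also stable under restriction from a simply connected semisimple group to the fixed group of an involution, by the theorem of Brundan and van der Kallen \cite{vdK}. The $G$-module $S(\fg_\kk)$ has a good filtration \cite[II.4.22]{Jantzen}. Hence so does the $K$-module $S(\fs_\kk)$, which is a summand of it.

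Let $Y$ be a $K$-module, free of finite rank over $\OO$, such that $Y_\kk$ has a good filtration. By the universal coefficient theorem, $H^i(K,Y)=0$ for $i>0$ and $(Y^K)_\kk=(Y_\kk)^K$; see \cite[Chapter B]{Jantzen}.

For $\mu\in X^+$, let $T_\mu$ be the indecomposable tilting $K$-module over $\OO$ of highest weight $\mu$ \cite[Chapter E]{Jantzen}. Over $\kk$ it surjects onto the induced module $\nabla(\mu)$, with kernel filtered by modules $\nabla(\tau)$, $\tau<\mu$. The simple module of highest weight $\mu$ lies in the triangulated category generated by the $T_{\tau,\kk}$ with $\tau\le\mu$.

\subsection{The Hecke algebra}\label{hecke}
We grade $\bm\fg=\fk[t]\oplus t\fs[t]$ by powers of $t$. Let $Q$ be a smooth closed subgroup of $K$, with Lie algebra $\fq$. A \textbf{$(\bm\fg,Q)$-module} is a $U(\bm\fg)$-module with a $\Lambda$-linear rational action of $Q$, such that the action map is equivariant and the two actions of $\fq$ agree. The functor $U(\bm\fg)\otimes_{U(\fq)}-$ is exact and left adjoint to restriction to $Q$. Therefore
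\begin{equation}\label{adjunction}
\Ext^i_{\bm\fg,Q}\big(U(\bm\fg)\otimes_{U(\fq)}V,Y\big)=H^i(Q,V^*\otimes Y)
\end{equation}
for every $Q$-module $V$ that is free of finite rank over $\OO$. The same holds after specialization. At $t=0$, a $(\fg_0,K)$-module is a $K$-equivariant module over $S(\fs)$.

\begin{definition}
The \textbf{Hecke algebra} $\bm H$ is the sum of the spaces $e_\tau\bm He_\mu=\Hom_{\bm\fg,K}(\bm P_\tau,\bm P_\mu)$, with product $fg=g\circ f$. All modules over it are assumed to be the sum of the images of the $e_\mu$.
\end{definition}

\begin{lemma}\label{basechange}
Each $e_\tau\bm He_\mu$ is a graded free $\Lambda$-module, of finite rank over $\OO$ in each degree. For $z$ in $\kk$ or in $\CC$, its specialization at $t=z$ is $\Hom(P^z_\tau,P^z_\mu)$, where $P^z_\mu$ is the specialization of $\bm P_\mu$. Moreover $\Ext^i(P^z_\tau,P^z_\mu)=0$ for $i>0$.
\end{lemma}

\begin{proof}
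Let $Y=T_\tau^*\otimes\bm P_\mu$. By the Poincar\'e--Birkhoff--Witt theorem, its graded pieces fit into exact sequences
\[
0\to Y_{n-1}\xrightarrow{\,t\,}Y_n\to T_\tau^*\otimes S^n(\fs)\otimes T_\mu\to0 .
\]
So each $Y_{n,\kk}$ has a good filtration, and these sequences remain exact on invariants. This gives the first assertion. The others follow from \eqref{adjunction} and the long exact sequence of multiplication by $t-z$ on $Y_\kk$ or $Y_\CC$.
\end{proof}

\section{Fine $K$-types and Harish-Chandra homomorphisms}\label{sec2}

We describe the lambda-norm by convex geometry (Subsection \ref{norm}). We then transport the theory of fine $K$-types to $\OO$ (Subsection \ref{fine}) and prove an integral form of Delorme's theorem (Subsection \ref{delorme}). Finally we construct homomorphisms from corners of $\bm H$ to the Hecke algebras of Levi subgroups (Subsection \ref{descent}).

\subsection{The lambda-norm}\label{norm}
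Let $(\cdot|\cdot)$ be the inner product on $X_{\mathbb R}$ given by the Killing form of $\fg_\CC$. Let $\Psi$ be the multiset of nonzero weights of $\fs$, which is stable under $W_K$ and under $-1$, and put
\[
\Sigma=\sum_{\beta\in\Psi}[0,\tfrac12]\beta .
\]
For $\eta\in X$, write $\eta+\rho_c=\lambda(\eta)+y$, where $y$ is the point of $\Sigma$ nearest to $\eta+\rho_c$. This decomposition is characterized by the fact that $y$ maximizes $(\cdot|\lambda(\eta))$ on $\Sigma$. The \textbf{norm} of $\eta$ is $d(\eta)=|\lambda(\eta)|$. It is a convex and $W_K$-invariant function of $\eta+\rho_c$, and it takes any bounded set of values on finitely many weights only.

A rational vector $\lambda$ defines a rational cocharacter of $\mathsf T$. We call $(\eta|\lambda)$ the \textbf{$\lambda$-weight} of $\eta$, and we decompose $\fk=\fk_-\oplus\fk_\lambda\oplus\fk_+$ and $\fs=\fs_-\oplus\fs_\lambda\oplus\fs_+$ according to its sign. We write $X^+_\lambda=\{\mu\in X^+:\lambda(\mu)=\lambda\}$.

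\begin{lemma}\label{convex}
Let $\mu,\tau\in X^+$ and $\lambda=\lambda(\mu)$.
\begin{enumerate}
\item The vector $\lambda$ is dominant.
\item If $d(\tau)\le d(\mu)$, then $(\tau|\lambda)\le(\mu|\lambda)$, with equality if and only if $\tau\in X^+_\lambda$.
\item If $\tau\le\mu$, then $d(\tau)\le d(\mu)$, and equality implies $\tau\in X^+_\lambda$.
\item If $\eta$ is a weight of $\wedge^j\fs_-$ with $j\geq1$, then $d(\mu+\eta)<d(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu+\rho_c=\lambda+y$. For a positive root $\alpha$ of $K$, the inequality $(\lambda|y-s_\alpha y)\ge0$ says that $(\lambda|\alpha)(y|\alpha)\geq0$. The sum of these two factors is positive, which gives (1).

If $\tau+\rho_c=\lambda'+y'$ is the decomposition for $\tau$, then $(y'|\lambda)\le(y|\lambda)$ and $(\lambda'|\lambda)\le|\lambda|^2$. Both are equalities exactly when $\lambda'=\lambda$, whence (2).

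If $\tau\le\mu$, then $\tau+\rho_c$ lies in the convex hull of $W_K(\mu+\rho_c)$, so $d(\tau)\le d(\mu)$. Since $\lambda'$ is dominant, $(\tau|\lambda')\le(\mu|\lambda')$. When the norms agree, (2) with $\tau$ and $\mu$ exchanged gives $\lambda=\lambda'$.

For (4), write $y=\sum c_\beta\beta$ with $0\le c_\beta\le\frac12$. Necessarily $c_\beta=\frac12$ on the weights of $\fs_+$ and $c_\beta=0$ on those of $\fs_-$. Exchanging $c_\beta$ and $c_{-\beta}$ for the weights that make up $\eta$ shows that $y+\eta\in\Sigma$. This point is at distance $|\lambda|$ from $\mu+\eta+\rho_c$. It is not the nearest one, since it does not maximize $(\cdot|\lambda)$.
\end{proof}

The vector $\lambda(\mu)$ is the one attached to $\mu$ by Vogan. By Carmona's description \cite[\S\S1--2]{SRV}, Vogan's vector $\lambda^V$ is the projection of $\mu+2\rho_c-\rho$ on the dominant chamber, for a $\theta$-stable positive system of $G$ making $\mu+2\rho_c$ dominant. Thus $\mu+2\rho_c-\lambda^V$ lies on the face of the convex hull of the Weyl orbit of $\rho$ where $\lambda^V$ is maximal. The restriction of that polytope to $\mathsf T$ is $\Sigma+\mathrm{conv}(W_K\rho_c)$. By (1), the vector $\lambda(\mu)$ has the same property, and so the two are equal.

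For the rest of the section, fix $\lambda$ with $X^+_\lambda\neq\emptyset$. Let $L$ and $K_\lambda=L^\theta$ be the centralizers of $\lambda$ in $G$ and $K$, and let $\bm\fl\subset\bm\fg$ be the part of $\lambda$-weight zero. Let $Q\subset K$ be the parabolic subgroup with Lie algebra $\fq=\fk_-\oplus\fk_\lambda$.

\begin{lemma}\label{weights}
If all $\lambda$-weights of a $Q$-module $Y$ are nonnegative, and $Y_0$ is its part of $\lambda$-weight zero, then $H^*(Q,Y)=H^*(K_\lambda,Y_0)$.
\end{lemma}

\begin{proof}
Let $N$ be the unipotent radical of $Q$. The augmentation ideal of $\mathcal O(N)$ has positive $\lambda$-weights. The part of $\lambda$-weight zero of the normalized Hochschild complex for $H^*(N,Y)$ is therefore $Y_0$, placed in degree zero. Only this part contributes to the Hochschild--Serre spectral sequence.
\end{proof}

\subsection{Fine $K$-types over $\OO$}\label{fine}
Start from the torus $\mathsf T_G$ of $L$. Suppose that a $\theta$-stable split maximal torus has a root $\beta$ fixed by $\theta$, with $\theta=-1$ on the root space. Conjugate the torus by the image of $\left(\begin{smallmatrix}1&-1/2\\1&1/2\end{smallmatrix}\right)$ under the root homomorphism of $\beta$. This Cayley transform is defined over $\OO$. It produces a $\theta$-stable torus with a larger $(-1)$-eigenspace. After finitely many steps we reach a torus $\mathsf T'$ with no such root, and $\mathsf T'_\CC$ is then maximally split \cite[VI.7]{Knapp}. We put
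\[
\fa=\mathrm{Lie}(\mathsf T')\cap\fs,\qquad M=(\mathsf T')^\theta,\qquad W=N_{K_\lambda(\CC)}(\mathsf T')/M(\CC).
\]

For $\mu\in X^+_\lambda$, let $\xi_{\mu,\CC}$ be the irreducible representation of $K_{\lambda,\CC}$ of highest weight $\mu$, tensored with $\det\fk_+$. It differs by the character $\det(\fk_+\oplus\fs_+)$ of $L$ from the representation used by Vogan. The following is contained in \cite[Theorem 4.3.16, \S\S5.3--5.4, \S6.5]{Vogan}.

\begin{theorem}[Vogan]\label{vogan}
The real form of $L$ defined by $\theta$ is quasi-split, that is, $\theta$ fixes no root of $(L,\mathsf T')$. The set $X^+_\lambda$ is a disjoint union of subsets $\widehat K(\sigma)$, attached to characters $\delta_\sigma$ of $M$ in distinct $W$-orbits, with the following properties.
\begin{enumerate}
\item The $\xi_{\mu,\CC}$, $\mu\in\widehat K(\sigma)$, are the lowest $K_\lambda$-types of the principal series of $L$ defined by $\delta_\sigma$.
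\item Each of them restricts to $M$ as the sum of the characters in $W\delta_\sigma$, each occurring once.
\item The stabilizer of $\delta_\sigma$ in $W$ is a semidirect product $R_\sigma\ltimes W'_\sigma$, where $R_\sigma$ is an elementary abelian $2$-group whose dual acts simply transitively on $\widehat K(\sigma)$.
\end{enumerate}
\end{theorem}

We call $\sigma=(\lambda,W\delta_\sigma)$ a \textbf{cuspidal datum}, and we put $\fa_\sigma=\fa$. By \cite[\S6.6]{Vogan}, these data correspond to the equivalence classes of cuspidal data of \cite{GE}. The set $\mathcal C_n$ consists of those with $|\lambda|=r_n$.

Since $\theta$ fixes no root, we can choose a positive system of $(L,\mathsf T')$ that $\theta$ sends to its opposite. Let $\fn$ be the sum of its root spaces and $\rho_L$ its half sum. Then $\fl=\fk_\lambda\oplus\fa\oplus\fn$ over $\OO$. Let $E_\mu$ be the part of $T_\mu$ of highest $\lambda$-weight, and put $\xi_\mu=E_\mu\otimes\det\fk_+$.

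\begin{lemma}\label{integral}
\begin{enumerate}
\item Every element of $W$ has a representative in $K_\lambda(\OO)$.
\item For $\mu\in X^+_\lambda$, the $K_\lambda$-module $E_{\mu,\kk}$ is both simple and induced, and $\xi_\mu$ is a lattice in $\xi_{\mu,\CC}$.
\item Over $\kk$, the set $K_\lambda\cdot\fa$ is dense in $\fs_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent $w\in W$ by an element $\dot w$ of $L(\OO)$ normalizing $\mathsf T'$. The class of $\dot w^{-1}\theta(\dot w)$ in $H^1(\theta,\mathsf T'(\OO))$ becomes trivial in $H^1(\theta,\mathsf T'(\CC))$. By Hensel's lemma $\OO^\times$ is $2$-divisible, so $\CC^\times/\OO^\times$ is uniquely $2$-divisible. The two cohomology groups therefore coincide, and $\dot w$ can be modified so as to be fixed by $\theta$.

(2) The group scheme $M$ is diagonalizable. By (1) and Theorem \ref{vogan}(2), any $K_\lambda$-stable lattice in $\xi_{\mu,\CC}$ is a sum of lines carrying distinct characters of $M$, and these lines are permuted transitively by elements of $K_\lambda(\OO)$. Its reduction modulo $p$ is therefore simple. So the induced $K_\lambda$-module of highest weight $\mu$ is simple, hence tilting. By \cite[Proposition 1.5]{Donkin}, $E_{\mu,\kk}$ is the indecomposable tilting $K_\lambda$-module of that highest weight.

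(3) No root $\alpha$ of $L$ vanishes on $\fa_\kk$, because $\alpha$ and $\theta\alpha$ have distinct differentials. Choose $\nu\in\fa_\kk$ on which no root vanishes. For a root vector $x$ we have $[\nu,x+\theta x]=\alpha(\nu)(x-\theta x)$. So the action map $K_\lambda\times\fa\to\fs_\lambda$ has surjective differential at $(1,\nu)$.
\end{proof}

\subsection{An integral form of Delorme's theorem}\label{delorme}
For $\mu\in X^+_\lambda$, let $\bm P^\lambda_\mu=U(\bm\fl)\otimes_{U(\fk_\lambda)}\xi_\mu$. Let $\bm B^\lambda$ be the sum of the spaces $\Hom(\bm P^\lambda_\tau,\bm P^\lambda_\mu)$, multiplied as in $\bm H$. Lemma \ref{basechange} applies to these spaces with the same proof, since the $\xi_\mu$ are tilting and $S(\fs_\lambda)$ is a summand of $S(\fs)$.

We have $\bm\fl=t\fn[t]\oplus t\fa[t]\oplus\fk_\lambda[t]$. The coinvariants of $t\fn[t]$ in $\bm P^\lambda_\mu$ are therefore $U(t\fa[t])\otimes\xi_\mu$. Identify $U(t\fa[t])$ with $S(\fa)[t]$ by $tx\mapsto x+t\rho_L(x)$, with $\fa$ in degree one. Taking coinvariants gives graded maps, compatible with composition,
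\begin{equation}\label{HC}
\Hom(\bm P^\lambda_\tau,\bm P^\lambda_\mu)\longrightarrow\Hom_M(\xi_\tau,\xi_\mu)\otimes S(\fa)[t].
\end{equation}
Suppose that $\tau,\mu\in\widehat K(\sigma)$. Keep only the $\delta_\sigma$-component, and choose a generator of the $\delta_\sigma$-line of each $\xi_\mu$. We obtain a map
\[
\Gamma:\Hom(\bm P^\lambda_\tau,\bm P^\lambda_\mu)\longrightarrow S(\fa)[t].
\]
Let $C_{\mu,\tau}\subset C_\sigma$ be the isotypic component of the character of $R_\sigma$ that carries $\tau$ to $\mu$.

Over $\CC$ and at $t=1$, Frobenius reciprocity shows that $\Gamma$ describes the action of the Hecke algebra on the lowest $K_\lambda$-types of the normalized principal series, as a polynomial in the continuous parameter. So \cite[Th\'eor\`eme 3]{Delorme}, in the form recalled in \cite[\S3.3]{GE}, reads as follows.

\begin{theorem}[Delorme]\label{delormeC}
Over $\CC$ and at $t=1$, the image of $\Gamma$ is $C_{\mu,\tau}\otimes\CC$.
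\end{theorem}

\begin{proposition}\label{levi}
The maps $\Gamma$ define an isomorphism of graded $\Lambda$-algebras $\bm B^\lambda\to\prod_\sigma B_\sigma[t]$, the product being over the data with first component $\lambda$.
\end{proposition}

\begin{proof}
An element $f$ of the reduction of $\Hom(\bm P^\lambda_\tau,\bm P^\lambda_\mu)$ is a $K_\lambda$-equivariant polynomial map $\fs_\lambda^*\to\Hom(\xi_\tau,\xi_\mu)$ over $\kk$. The reduction of \eqref{HC} restricts $f$ to $\fa^*$, and it is injective by Lemma \ref{integral}(3). If $\tau$ and $\mu$ belong to different data, the target is zero, and so is the source by Nakayama's lemma.

Let $\tau,\mu\in\widehat K(\sigma)$. By Lemma \ref{integral}(1), the components of $f|_{\fa^*}$ are translates of its $\delta_\sigma$-component. Hence the reduction of $\Gamma$ is injective. By Lemma \ref{nakayama}, $\Gamma$ is injective with free cokernel.

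The subspace $C_{\mu,\tau}$ is graded and $\Gamma$ is homogeneous, so Theorem \ref{delormeC} shows that the image of $\Gamma$ lies in $C_{\mu,\tau}[t]$. The quotient of $C_{\mu,\tau}[t]$ by this image is graded and torsion-free. It vanishes over $\CC$ at $t=1$, again by Theorem \ref{delormeC}. It is therefore zero.

Finally, $\OO[R_\sigma]$ is the algebra of functions on the dual of $R_\sigma$. Decomposing $R_\sigma\ltimes C_\sigma$ by its primitive idempotents identifies it with the matrix algebra $\bigoplus_{\tau,\mu}C_{\mu,\tau}$.
\end{proof}

\subsection{Descent to the Levi subgroup}\label{descent}
For $\tau,\mu\in X^+_\lambda$, there is an evident map between reductions, over $\kk$,
\[
\res:\big(T_\tau^*\otimes S(\fs)\otimes T_\mu\big)^K\longrightarrow\big(E_\tau^*\otimes S(\fs_\lambda)\otimes E_\mu\big)^{K_\lambda}.
\]
It sends $\fs_\pm$ to zero and keeps the block between the highest $\lambda$-weights. We lift it to $\Lambda$.

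\begin{proposition}\label{gamma}
There are graded $\Lambda$-linear maps $\gamma:e_\tau\bm He_\mu\to\Hom(\bm P^\lambda_\tau,\bm P^\lambda_\mu)$, for $\tau,\mu\in X^+_\lambda$, which are compatible with products and reduce to $\res$. They vanish on every morphism that factors through some $\bm P_{\tau'}$ with $d(\tau')\le|\lambda|$ and $\tau'\notin X^+_\lambda$.
\end{proposition}

\begin{proof}
We work with graded modules, and sum $\Hom$ and $\Ext$ over all shifts. By Lemma \ref{convex}(2), the $\xi_\mu$ have a common $\lambda$-weight $c$. Let $Z$ be an $(\bm\fl,K_\lambda)$-module of pure $\lambda$-weight $c$. Extend it to the nonpositive part $\bm\fg_{\le0}$ of $\bm\fg$, and form the $(\bm\fg,Q)$-module
\[
\mathrm V(Z)=U(\bm\fg)\otimes_{U(\bm\fg_{\le0})}Z.
\]
Its $\lambda$-weights are at least $c$, and its part of $\lambda$-weight $c$ is $Z$.

Let $m$ be the rank of $\fk_+$. Let $\mathsf C_i=U(\fk)\otimes_{U(\fq)}\wedge^i(\fk/\fq)$, $0\le i\le m$, be the relative standard resolution of $\OO$. As a $(\bm\fg,Q)$-module, $\bm P_\tau$ is resolved by the modules
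\[
U(\bm\fg)\otimes_{U(\fk)}(\mathsf C_i\otimes T_\tau)=U(\bm\fg)\otimes_{U(\fq)}\big(\wedge^i(\fk/\fq)\otimes T_\tau\big).
\]
Suppose that $d(\tau)\le|\lambda|$. By Lemma \ref{convex}(2), the $\lambda$-weights of $\wedge^i(\fk/\fq)\otimes T_\tau$ are at most $c$. The value $c$ is attained only when $i=m$ and $\tau\in X^+_\lambda$, and the corresponding part is then $\xi_\tau$. By \eqref{adjunction} and Lemma \ref{weights}, we have, naturally in $Z$,
\[
\Ext^m_{\bm\fg,Q}(\bm P_\tau,\mathrm V(Z))=
\begin{cases}
\Hom_{K_\lambda}(\xi_\tau,Z)=\Hom(\bm P^\lambda_\tau,Z)&\text{if }\tau\in X^+_\lambda,\\
0&\text{otherwise.}
\end{cases}
\]
A morphism $f:\bm P_\tau\to\bm P_\mu$ acts on the left side. By Yoneda's lemma it defines $\gamma(f):\bm P^\lambda_\tau\to\bm P^\lambda_\mu$. This gives all the assertions except the one on reductions.

To compute the reduction of $\gamma(f)$, we may assume that $p$ and $t$ kill $Z$. A map $\varphi:\xi_\mu\to Z$ defines a map from the last term of the resolution of $\bm P_\mu$ to $\mathrm V(Z)$. It factors through the reduction of that resolution, which is $\mathsf C_\bullet\otimes(S(\fs)\otimes T_\mu)_\kk$. The reduction $\bar f=\sum_j s_j\otimes\phi_j$ of $f$, with $s_j\in S(\fs_\kk)$ and $\phi_j\in\Hom(T_\tau,T_\mu)_\kk$, lifts to the chain map $\mathrm{id}\otimes\bar f$. Hence $f$ sends $\varphi$ to
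\[
\omega\otimes v\longmapsto\sum_js_j\,\varphi(\omega\otimes\phi_jv),\qquad \omega\in\det\fk_+,\ v\in E_\tau,
\]
where $\varphi$ is extended by zero to the lower $\lambda$-weights. Only the terms in which $\phi_j$, and hence $s_j$, has $\lambda$-weight zero contribute. Such an $s_j$ acts on $Z$ through its image in $S(\fs_\lambda)$, because $\fs_-$ kills $Z$. So $\gamma(f)$ reduces to $\res(\bar f)$.
\end{proof}

\section{Structure of the Hecke algebra}\label{sec3}

We first work modulo $(p,t)$, where the question is one of commutative geometry. We construct the standard modules (Subsection \ref{stand}) and establish the filtration (Subsection \ref{layers}). The main results follow by lifting (Subsection \ref{proofs}).

\begin{convention}
In Subsections \ref{stand} and \ref{layers}, everything is over $\kk$ at $t=0$. We write $S=S(\fs)$, and $H$, $J_n$, $A_n$, $\Delta_n$, $\Delta'_n$, $B_n$, $P_\mu$ for the objects defined as in the introduction. We put $\Delta_\mu=A_ne_\mu$ when $d(\mu)=r_n$.
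\end{convention}

\subsection{Standard modules for the motion group}\label{stand}
Let $F=\bigoplus_\tau\Hom(P_\tau,-)$ be the functor from $K$-equivariant $S$-modules to $H$-modules. Its right derived functor $RF$ sends $P_\mu$ to $He_\mu$, by Lemma \ref{basechange}. For $\mu\in X^+_\lambda$, consider the complex of equivariant $S$-modules
\[
N_\mu=\RInd_Q^K\big(S(\fs/\fs_-)\otimes E_\mu\big).
\]
The $Q$-equivariant projection $S\otimes T_\mu\to S(\fs/\fs_-)\otimes E_\mu$ gives a morphism $P_\mu\to N_\mu$. By Frobenius reciprocity,
\begin{equation}\label{components}
e_\tau RF(N_\mu)=R\Gamma\big(Q,T_\tau^*\otimes S(\fs/\fs_-)\otimes E_\mu\big).
\end{equation}

\begin{proposition}\label{standard}
Let $\mu\in X^+_\lambda$, with $|\lambda|=r_n$.
\begin{enumerate}
\item The morphism $He_\mu\to RF(N_\mu)$ identifies $RF(N_\mu)$ with the module $\Delta_\mu$. In particular, \eqref{components} is concentrated in degree zero.
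\item The kernel of $He_\mu\to\Delta_\mu$ lies in the thick subcategory of the derived category generated by the $He_\tau$ with $d(\tau)<r_n$.
\item If $d(\tau)=r_n$, then $e_\tau\Delta_\mu=0$ unless $\tau\in X^+_\lambda$, in which case $\res$ induces an isomorphism $e_\tau\Delta_\mu\to(E_\tau^*\otimes S(\fs_\lambda)\otimes E_\mu)^{K_\lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: the fiber of $P_\mu\to N_\mu$.} Let $\mathcal T$ be the thick subcategory generated by the $P_\tau$ with $d(\tau)<r_n$. By Lemma \ref{convex}(3), it contains $S\otimes V$ whenever $V$ is a finite dimensional $K$-module whose composition factors have highest weights of norm less than $r_n$. We claim that the fiber lies in $\mathcal T$.

Resolve $S(\fs/\fs_-)$ by the Koszul complex $S\otimes\wedge^\bullet\fs_-$, and recall that $\RInd_Q^KE_\mu=\nabla(\mu)$ by Lemma \ref{integral}(2) and Kempf's theorem. The fiber is then an iterated extension of shifts of
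\[
S\otimes\ker(T_\mu\to\nabla(\mu))\qquad\text{and}\qquad S\otimes\RInd_Q^K(\wedge^j\fs_-\otimes E_\mu),\quad j\ge1.
\]
The kernel is filtered by modules $\nabla(\tau)$ with $\tau<\mu$. Moreover $(\tau|\lambda)<(\mu|\lambda)$, because $T_\mu$ and $\nabla(\mu)$ have the same part $E_\mu$ of highest $\lambda$-weight. So $d(\tau)<r_n$ by Lemma \ref{convex}(2) and (3).

Let $B^-$ be the negative Borel subgroup of $K$. By the tensor identity, $\RInd_Q^K(\wedge^j\fs_-\otimes E_\mu)$ is an iterated extension of the complexes $\RInd_{B^-}^K(\mu+\eta)$, where $\eta$ runs over the weights of $\wedge^j\fs_-$. By the strong linkage principle \cite[II.6.13]{Jantzen}, the highest weight $\tau$ of a composition factor of their cohomology has $\tau+\rho_c$ in the convex hull of $W_K(\mu+\eta+\rho_c)$. Thus $d(\tau)\le d(\mu+\eta)<r_n$ by Lemma \ref{convex}(4). The claim follows.

\smallskip
\textit{Step 2: the components of small norm.} Put $D=RF(N_\mu)$, and let $d(\tau)\le r_n$. The $\lambda$-weights of the module in \eqref{components} are at least $(\mu-\tau|\lambda)\geq0$. By Lemmas \ref{convex}(2) and \ref{weights}, $e_\tau D=0$ unless $\tau\in X^+_\lambda$. In that case
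\[
e_\tau D=R\Gamma\big(K_\lambda,E_\tau^*\otimes S(\fs_\lambda)\otimes E_\mu\big).
\]
This is concentrated in degree zero, since the module has a good filtration. The map to it from $e_\tau He_\mu$ is $\res$.

\smallskip
\textit{Step 3: concentration in degree zero.} By Step 1, $D$ is bounded, and $\RHom_H(D,Y)=e_\mu Y$ for every $A_n$-module $Y$. By Step 2, the cohomology modules of $D$ are $A_n$-modules. If $Y=H^i(D)$ is the highest nonzero one, there is a nonzero morphism $D\to Y[-i]$, and so $i=0$. On the other hand, \eqref{components} shows that $D$ has no cohomology in negative degrees. So $D$ is an $A_n$-module representing the functor $Y\mapsto e_\mu Y$, that is, $D=\Delta_\mu$. All three statements follow.
\end{proof}

The duality $\Hom_S(-,S)$ sends $P_\mu$ to $P_{-w_0\mu}$, and $d(-w_0\mu)=d(\mu)$. It defines an anti-automorphism of $H$ preserving each $\varepsilon_n$. So every statement on the $\Delta_n$ has a counterpart for the $\Delta'_n$. In particular, let $Y$ and $Y'$ be bounded complexes of left and right modules whose cohomology is killed by $J_{n-1}$. Proposition \ref{standard}(2) gives
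\begin{equation}\label{orth}
\RHom_H(\Delta_n,Y)=\varepsilon_nY=\Delta'_n\otimes^L_HY,\qquad Y'\otimes^L_H\Delta_n=Y'\varepsilon_n.
\end{equation}
Moreover, Propositions \ref{standard}(3) and \ref{levi} give $B_n=\prod_{\sigma\in\mathcal C_n}B_{\sigma,\kk}$.

\subsection{The layers of the filtration}\label{layers}

\begin{proposition}\label{projective}
The $B_n$-modules $e_\tau\Delta_n$ and $\Delta'_ne_\tau$ are finitely generated and projective. Each $C_{\sigma,\kk}$ is a polynomial ring.
\end{proposition}

\begin{proof}
\textit{Step 1: finite projective dimension.} We show by induction on $d(\tau)$ that $\Delta'_n\otimes^L_HHe_\tau=\Delta'_ne_\tau$ is a perfect $B_n$-module. It is zero if $d(\tau)<r_n$, and projective if $d(\tau)=r_n$. If $d(\tau)>r_n$, then $\Delta'_n\otimes^L_H\Delta_\tau=\varepsilon_n\Delta_\tau=0$ by \eqref{orth}, and Proposition \ref{standard}(2) for $\tau$ gives the inductive step. Thus $\Delta'_n\otimes^L_H-$ preserves perfect complexes. By duality, $e_\tau\Delta_n$ is perfect too.

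\smallskip
\textit{Step 2: depth.} Fix $\sigma\in\mathcal C_n$ and let $a=\dim\fa$. The nonzero elements of $\fa$ are semisimple, hence not $K$-unstable. So there are homogeneous $f_1,\dots,f_a\in S^K$ of positive degree whose only common zero on $\fa^*$ is the origin. Their zero locus in $(\fs/\fs_-)^*$ is a cone meeting $\fa^*$ only at the origin. It therefore has codimension $a$, and the $f_i$ form a regular sequence in $S(\fs/\fs_-)$.

For $\mu\in\widehat K(\sigma)$, put $Y_i=T_\tau^*\otimes S(\fs/\fs_-)/(f_1,\dots,f_i)\otimes E_\mu$. The $Q$-module $Y_0$ has no higher cohomology, and $Y_0^Q=e_\tau\Delta_\mu$. Apply cohomology to the sequences $0\to Y_{i-1}\to Y_{i-1}\to Y_i\to0$. By induction, no $Y_i$ has higher cohomology, and $f_1,\dots,f_a$ is a regular sequence on $e_\tau\Delta_\mu$.

The $f_i$ define central elements of $H$, whose images in $B_{\sigma,\kk}$ are their restrictions to $\fa^*$. In particular $C_{\sigma,\kk}\subset S(\fa)$ is finite over $\kk[f_1,\dots,f_a]$, and has dimension $a$. The $\sigma$-component of $e_\tau\Delta_n$ is a perfect graded $C_{\sigma,\kk}$-module of depth $a$. It is free by the Auslander--Buchsbaum formula. As $|R_\sigma|$ is invertible, it is projective over $B_{\sigma,\kk}$. The case of $\Delta'_ne_\tau$ follows by duality.

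\smallskip
\textit{Step 3: regularity.} Let $\fs$ act by zero on $\nabla(\mu)$, with $\mu\in\widehat K(\sigma)$. The module $Y=RF(\nabla(\mu))=\bigoplus_\tau\Hom_K(T_\tau,\nabla(\mu))$ is perfect, by the Koszul resolution. We have $e_\mu Y\neq0$, and $e_\tau Y=0$ unless $\mu\le\tau$. So $J_{n-1}$ kills $Y$, and $\varepsilon_nY=\Delta'_n\otimes^L_HY$ is perfect by Step 1. Its $\sigma$-component is nonzero and is killed by the elements of positive degree. The residue field of $C_{\sigma,\kk}$ thus has finite projective dimension, so this graded ring is polynomial.
\end{proof}

\begin{proposition}\label{injective}
The multiplication $\Delta_n\otimes_{B_n}\Delta'_n\to A_n$ is injective.
\end{proposition}

\begin{proof}
Fix $\tau$. We construct bounded complexes $He_\tau=Y_0\to Y_1\to\cdots$ with two properties: $\varepsilon_iY_n$ is acyclic for $i<n$, and the fiber of $Y_n\to Y_{n+1}$ is the module $\Delta_n\otimes_{B_n}\Delta'_ne_\tau$.

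Suppose that $Y_n$ is constructed. For $i<n$, we have $\Delta'_n\otimes^L_H\Delta_i=\Delta'_n\varepsilon_i=0$ by \eqref{orth}. The earlier fibers are summands of sums of such $\Delta_i$, by Proposition \ref{projective}. Hence
\[
\Delta'_ne_\tau=\Delta'_n\otimes^L_HY_0=\Delta'_n\otimes^L_HY_n=\varepsilon_nY_n=\RHom_H(\Delta_n,Y_n).
\]
This is a finitely generated projective $B_n$-module in degree zero. So there is an evaluation morphism $\Delta_n\otimes_{B_n}\Delta'_ne_\tau\to Y_n$, which becomes an isomorphism after multiplication by $\varepsilon_n$. We let $Y_{n+1}$ be its cone.

If $r_n>d(\tau)$, then $\Delta'_ne_\tau=0$. The sequence therefore stabilizes, at a complex whose cohomology is killed by every $\varepsilon_i$, that is, at zero. By descending induction, each $Y_n$ is a module, and we have exact sequences
\[
0\to\Delta_n\otimes_{B_n}\varepsilon_nY_n\to Y_n\to Y_{n+1}\to0
\]
in which the first map is multiplication. So $Y_{n+1}=Y_n/H\varepsilon_nY_n$, and $Y_n=A_ne_\tau$ for all $n$.
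\end{proof}

\subsection{The main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The reductions of $\bm A_n$, $\bm\Delta_n$, $\bm\Delta'_n$ and $\bm B_n$ are $A_n$, $\Delta_n$, $\Delta'_n$ and $B_n$, since forming these quotients commutes with base change. Proposition \ref{gamma} defines a graded algebra homomorphism
\[
\bm B_n\longrightarrow\prod_{|\lambda|=r_n}\bm B^\lambda,
\]
which is zero on the blocks joining two different values of $\lambda$. Its reduction is bijective by Proposition \ref{standard}(3), and its target is free. It is an isomorphism by Lemma \ref{nakayama}. Composing with Proposition \ref{levi} gives the isomorphism in (2). The ring $C_\sigma$ is polynomial because it is free over $\OO$ and $C_{\sigma,\kk}$ is polynomial.

We prove by induction on $n$ that every $e_\tau\bm A_ne_{\tau'}$ is a graded free $\Lambda$-module, together with (3). For $n=0$, freeness is Lemma \ref{basechange}. Assume it for $n$.

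The degree zero part of $B_n$ is spanned by the $e_\mu$. By Proposition \ref{projective}, $e_\tau\Delta_n$ is thus a finite sum of shifts of modules $e_\mu B_n$. Lifting generators, we obtain a map to $e_\tau\bm\Delta_n$ from the corresponding sum of shifts of modules $e_\mu\bm B_n$. It is an isomorphism by Lemma \ref{nakayama}. The same argument applies to $\bm\Delta'_ne_\tau$. Finally, the multiplication
\[
e_\tau\bm\Delta_n\otimes_{\bm B_n}\bm\Delta'_ne_{\tau'}\longrightarrow e_\tau\bm A_ne_{\tau'}
\]
has injective reduction, by Proposition \ref{injective}. By Lemma \ref{nakayama} it is injective, and its cokernel $e_\tau\bm A_{n+1}e_{\tau'}$ is free. This completes the induction and proves (1) and (3).
\end{proof}

We use a superscript $z$ for specialization at $z\in\kk$. By Theorem \ref{main}(1), statements (2) and (3) hold for $H^z$.

\begin{proof}[Proof of Corollary \ref{bijection}]
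For a simple $H^z$-module $Y$, there is a least $n$ with $\varepsilon_nY\neq0$. The modules with a given $n$ are the simple $A^z_n$-modules not killed by $\varepsilon_n$. By \cite[Lemma A.1, Proposition A.2]{GE}, the map $Y\mapsto\varepsilon_nY$ is a bijection from these onto the simple $B^z_n$-modules, and it induces a homeomorphism of primitive spectra. By Theorem \ref{main}(2), $B^z_n=\prod_{\sigma\in\mathcal C_n}B_{\sigma,\kk}$ for every $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sod}]
By Proposition \ref{derived}, we may work with perfect $H^z$-modules. By Theorem \ref{main}(3), the kernel of $H^z\varepsilon_n\to\Delta^z_n$ has a finite filtration whose quotients are summands of finite sums of $\Delta^z_i$, $i<n$. By induction, $\Delta^z_0,\dots,\Delta^z_n$ generate the same thick subcategory as $H^z\varepsilon_0,\dots,H^z\varepsilon_n$. It follows that $\RHom(\Delta^z_n,\Delta^z_m)=\varepsilon_n\Delta^z_m$ for $m\ge n$. This is zero for $m>n$, and is $B^z_n$ for $m=n$.

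The thick subcategories generated by the $\Delta^z_n$ therefore form a semiorthogonal decomposition, with components the perfect complexes over $B^z_n=\prod_\sigma B_{\sigma,\kk}$. Each $B_{\sigma,\kk}$ has finite global dimension, so these are bounded derived categories. An additive invariant commuting with filtered colimits takes the value $\bigoplus_\sigma E(B_{\sigma,\kk})$ on the whole category, where $E$ denotes the invariant. This does not depend on $z$.
\end{proof}

\section{The Frobenius functor}\label{sec4}

In this section everything is over $\kk$. We describe the $(\fg,K)$-modules supported on a closed orbit (Subsection \ref{orbit}), and then pass to its infinitesimal neighborhoods (Subsection \ref{thick}). The obstruction to doing so is killed by the good filtrations of Subsection \ref{good}.

\subsection{Modules over a closed orbit}\label{orbit}
The elements $x^p-x^{[p]}$ generate a central subalgebra $S(\fg^{(1)})$ of $U(\fg)$, over which $U(\fg)$ is free of finite rank. Those with $x\in\fk$ act by zero on $(\fg,K)$-modules. Let $\mathcal A$ be the quotient of $U(\fg)$ by them. It is a $K$-equivariant bundle of algebras over $S^{(1)}=S(\fs^{(1)})$, whose fibers are the reduced enveloping algebras $U_\chi(\fg)$, $\chi\in\fs^*$.

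The restricted enveloping algebra of $\fk$ maps to $\mathcal A$, so the Frobenius kernel $K_1$ acts on every $\mathcal A$-module. A $(\fg,K)$-module is the same as a $K$-equivariant $\mathcal A$-module on which the two actions of $K_1$ agree. On the other hand, the Frobenius twist identifies $(\fg_0,K)$-modules with $K$-equivariant $S^{(1)}$-modules on which $K_1$ acts trivially. This is an equivalence of $\kk$-linear categories, as $(G,\theta)$ is defined over $\mathbb F_p$.

In either category, a simple object $Y$ is finitely generated over $S^{(1)}$. Its support contains a closed orbit, with ideal $I$ say, and $IY\neq Y$ forces $IY=0$. The ideals of distinct closed orbits are comaximal. So both categories of finite length modules decompose as direct sums indexed by closed orbits.

Fix a closed orbit $O\subset\fs^*$, a point $\chi\in O$, and let $I$ be the ideal of $O^{(1)}$. The form $\chi$ is semisimple. Its centralizer, which we now denote by $L$, is a $\theta$-stable Levi subgroup of $G$, with simply connected derived group $L'$. We have $O=K/L^\theta$ and $O^{(1)}=K/K_1L^\theta$.

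\begin{lemma}\label{fiber}
The algebra $U_\chi(\fg)$ has $p^\ell$ simple modules, and at least one of them is projective. Each carries a compatible action of $K_1L^\theta$ in which $K_1$ acts through $U_\chi(\fg)$.
\end{lemma}

\begin{proof}
The form $\chi$ vanishes on $[\fl,\fl]=\mathrm{Lie}(L')$. It lies in the $(-1)$-eigenspace of $\theta$ on $X^*(L)\otimes\kk$, which is defined over $\mathbb F_p$. Solving Artin--Schreier equations coordinate by coordinate, we find $\nu$ in this eigenspace with $\nu(x)^p-\nu(x^{[p]})=\chi(x)^p$ for $x\in\fl$.

Let $\mathfrak p$ be a parabolic subalgebra with Levi factor $\fl$. By the theorem of Kac--Weisfeiler and Friedlander--Parshall \cite[7.4]{JantzenLie}, the functor
\[
V\longmapsto U_\chi(\fg)\otimes_{U_\chi(\mathfrak p)}(V\otimes\kk_\nu)
\]
is an equivalence from restricted $\fl$-modules to $U_\chi(\fg)$-modules. There are $p^\ell$ simple restricted $\fl$-modules, and each is the restriction of an $L$-module \cite[II.3.15]{Jantzen}. One that restricts to the Steinberg module of $L'$ is projective.

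If $V$ is an $L$-module, then $L$ acts on its image under the functor. The differential of this action differs from the action of $\fl$ by $\nu$, which vanishes on $\fl\cap\fk$. So the actions of $K_1$ and $L^\theta$ agree on their intersection, and they combine to an action of $K_1L^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobenius}(2)]
Take the fiber at $\chi$. This identifies $(\fg,K)$-modules killed by $I$ with $U_\chi(\fg)$-modules having a compatible action of $K_1L^\theta$, in which $K_1$ acts through $U_\chi(\fg)$. Each simple $U_\chi(\fg)$-module $E$, with an action chosen as in Lemma \ref{fiber}, thus defines a $(\fg,K)$-module $\mathcal E$.

In any such fiber, the $E$-isotypic part of the socle is stable under $K_1$ and under the reduced group $L^\theta$. It is of the form $E\otimes\pi$, where the multiplicity space $\pi$ is a module over $K_1L^\theta/K_1=(L^\theta)^{(1)}$. The simple objects are therefore the $E\otimes\pi$ with $\pi$ simple, and they are pairwise nonisomorphic. These $\pi$ are exactly the fibers of the twists of the simple $(\fg_0,K)$-modules supported on $O$.
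\end{proof}

\subsection{Infinitesimal neighborhoods}\label{thick}
Choose a projective simple module $E$ in Lemma \ref{fiber}, and let $\mathcal E_0$ be the corresponding $(\fg,K)$-module. For $\chi=0$ we take $E=\mathrm{St}$. The algebra $U_\chi(\fg)$ is self-injective, so $\End(E)$ is one of its blocks. The block idempotent is fixed by $K_1L^\theta$, and defines a $K$-invariant central idempotent of $\mathcal A/I\mathcal A$.

As $I$ is central, this idempotent lifts uniquely to a central idempotent of $\mathcal A/I^{n+1}\mathcal A$, which is again invariant. Let $\mathcal A_n$ be the corresponding direct factor. It is locally free over $S_n=S^{(1)}/I^{n+1}$, and $\mathcal A_0=\End_{S_0}(\mathcal E_0)$.

\begin{lemma}\label{obstruction}
We have $H^2(K^{(1)},I^n/I^{n+1})=0$ for all $n$.
\end{lemma}

\begin{proof}
The orbit $O=K/L^\theta$ is smooth and affine, and its conormal space at $\chi$ is $\fl\cap\fs$. By Shapiro's lemma, the group in question is a twist of $H^2(L^\theta,S^n(\fl\cap\fs))$. The module $S^n(\fl\cap\fs)$ is a summand of $S^n(\fg)$. By Subsection \ref{good}, it has a good filtration over $(L')^\theta$, hence no higher cohomology for that group. The quotient $L^\theta/(L')^\theta$ embeds in the torus $L/L'$, so it is linearly reductive.
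\end{proof}

\begin{proposition}\label{splitting}
There are $(\fg,K)$-modules $\mathcal E_n$, locally free over $S_n$, with $\mathcal A_n=\End_{S_n}(\mathcal E_n)$ and $\mathcal E_n/I^n\mathcal E_n=\mathcal E_{n-1}$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal E_{n-1}$ is constructed. It is a finitely generated projective $\mathcal A_{n-1}$-module, so it lifts to a projective $\mathcal A_n$-module $\mathcal E_n$. By Nakayama's lemma, $\mathcal A_n=\End_{S_n}(\mathcal E_n)$. It remains to lift the action of $K$.

For a commutative $\kk$-algebra $R$, let $\widetilde K(R)$ be the group of pairs $(k,\phi)$ as follows. The element $k$ lies in $K(R)$, and $\phi$ is an automorphism of $R\otimes\mathcal E_n$ that is semilinear for the action of $k$ on $R\otimes\mathcal A_n$ and lifts the action of $k$ on $R\otimes\mathcal E_{n-1}$. By projectivity, $\widetilde K(R)\to K(R)$ is surjective. Its kernel consists of the scalars $1+R\otimes I^n/I^{n+1}$.

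The action of $K_1$ through $\mathcal A_n$ is a homomorphic section over $K_1$. Its image is normal in $\widetilde K$, by semilinearity. So the quotient sheaf $\widetilde K/K_1$ is an extension of $K^{(1)}$ by the module $I^n/I^{n+1}$. Since $K^{(1)}$ is affine, this extension has a section as a sheaf of sets, and it is classified by an element of $H^2(K^{(1)},I^n/I^{n+1})$. It splits by Lemma \ref{obstruction}. Pulling back a splitting gives an action of $K$ on $\mathcal E_n$ that extends the given action of $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobenius}(1)]
The functors $\mathcal E_n\otimes_{S_n}-$ and $\Hom_{\mathcal A_n}(\mathcal E_n,-)$ are inverse equivalences between $K$-equivariant modules over $S_n$ and over $\mathcal A_n$. The group $K_1$ acts trivially on $Y$ if and only if its two actions on $\mathcal E_n\otimes_{S_n}Y$ agree. We thus obtain an equivalence between the $(\fg_0,K)$-modules whose twist is killed by $I^{n+1}$ and the $(\fg,K)$-modules over $\mathcal A_n$.

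These equivalences are compatible as $n$ grows, and they preserve length. Their images form a direct factor, cut out by the central idempotents, of the category of finite length $(\fg,K)$-modules supported on $O^{(1)}$. We take the sum over all closed orbits. For $O=\{0\}$ and $n=0$, the functor is $V\mapsto\mathrm{St}\otimes V^{(1)}$.
\end{proof}

\appendix

\section{Background on graded modules}\label{appA}

All graded $\Lambda$-modules considered here are bounded below and finitely generated over $\OO$ in each degree. By Nakayama's lemma, applied degree by degree, homogeneous elements generate such a module as soon as they span its reduction. If the module is graded free, homogeneous lifts of a basis of the reduction form a basis.

\begin{lemma}\label{nakayama}
Let $u:Y\to Y'$ be a graded map, where $Y'$ is graded free. If the reduction of $u$ is injective, then $u$ is injective, and both $Y$ and the cokernel of $u$ are graded free. If the reduction of $u$ is bijective, so is $u$.
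\end{lemma}

\begin{proof}
Lift a homogeneous basis of the reduction of $Y$ to a generating family of $Y$. Its image in $Y'$ can be completed to a lift of a basis of the reduction of $Y'$, hence to a basis of $Y'$. All the assertions follow.
\end{proof}

\section{Comparison of derived categories}\label{appB}

\begin{proposition}\label{derived}
For every $z\in\kk$, the functor $\bigoplus_\tau\RHom(P^z_\tau,-)$ is an equivalence from $D^b(\fg_z,K)$ to the category of perfect complexes of $H^z$-modules.
\end{proposition}

\begin{proof}
By Lemma \ref{basechange}, it suffices to show that the $P^z_\tau$ generate $D^b(\fg_z,K)$. Write $P(V)=U(\fg_z)\otimes_{U(\fk)}V$. This functor is exact, so the $P^z_\tau$ generate all the $P(V)$ with $V$ finite dimensional.

Let $Y$ be a finitely generated $(\fg_z,K)$-module. Choose a finite dimensional generating $K$-submodule $Y_0$, and put $Y_n=Y_{n-1}+\fs Y_{n-1}$. The relative standard resolution $P(\wedge^\bullet\fs\otimes Y)$ of $Y$ is the union of the subcomplexes with terms $P(\wedge^i\fs\otimes Y_{n-i})$. The successive quotients are obtained by applying $P$ to the graded pieces of the Koszul complex of the finitely generated $S(\fs)$-module $\mathrm{gr}\,Y$. They are acyclic for large $n$. One of these subcomplexes is therefore already a resolution of $Y$.
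\end{proof}

\begin{thebibliography}{99}

\bibitem{Achar} P. Achar, \emph{Perverse coherent sheaves on the nilpotent cone in good characteristic}, Proc. Sympos. Pure Math. 86 (2012), 1--23.

\bibitem{Afgoustidis} A. Afgoustidis, \emph{On the analogy between real reductive groups and Cartan motion groups: the Mackey--Higson bijection}, Cambridge J. Math. 9 (2021), 551--575.

\bibitem{BHS} J. Bernstein, N. Higson and E. Subag, \emph{Algebraic families of Harish-Chandra pairs}, Int. Math. Res. Not. 2020, no. 15, 4776--4808.

\bibitem{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.

\bibitem{BR} R. Bezrukavnikov and S. Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem{Broer} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993), 1--20.

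\bibitem{BPT} C. Bu, T. P\u adurariu and Y. Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem{DV} D. Davis and K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem{Delorme} P. Delorme, \emph{Homomorphismes de Harish-Chandra li\'es aux $K$-types minimaux des s\'eries principales g\'en\'eralis\'ees des groupes de Lie r\'eductifs connexes}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 117--156.

\bibitem{Donkin} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993), 39--60.

\bibitem{GE} Y. Gaudillot-Estrada, \emph{On the algebraic Mackey deformation}, arXiv:2611.16002.

\bibitem{GTW} L. Groves, L. Topley and M. Westaway, \emph{Simple Harish-Chandra bimodules in positive characteristics}, arXiv:2609.14112.

\bibitem{Harder} G. Harder, \emph{Harish-Chandra modules over $\mathbb Z$}, arXiv:1407.0574.

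\bibitem{HJ} T. Hayashi and F. Januszewski, \emph{Families of twisted $\mathcal D$-modules and arithmetic models of Harish-Chandra modules}, arXiv:1808.10709.

\bibitem{Higson1} N. Higson, \emph{The Mackey analogy and $K$-theory}, Contemp. Math. 449 (2008), 149--172.

\bibitem{Higson2} N. Higson, \emph{On the analogy between complex semisimple groups and their Cartan motion groups}, Contemp. Math. 546 (2011), 137--170.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{JantzenLie} J. C. Jantzen, \emph{Representations of Lie algebras in prime characteristic}, in Representation Theories and Algebraic Geometry, Kluwer, 1998, 185--235.

\bibitem{vdK} W. van der Kallen, \emph{Steinberg modules and Donkin pairs}, Transform. Groups 6 (2001), 87--98.

\bibitem{Kato} S. Kato, \emph{An algebraic study of extension algebras}, Amer. J. Math. 139 (2017), 567--615.

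\bibitem{Kleshchev} A. Kleshchev, \emph{Affine highest weight categories and affine quasihereditary algebras}, Proc. London Math. Soc. 110 (2015), 841--882.

\bibitem{Knapp} A. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{KLT} S. Kumar, N. Lauritzen and J. F. Thomsen, \emph{Frobenius splitting of cotangent bundles of flag varieties}, Invent. Math. 136 (1999), 603--621.

\bibitem{Levy} P. Levy, \emph{Involutions of reductive Lie algebras in positive characteristic}, Adv. Math. 210 (2007), 505--559.

\bibitem{Losev} I. Losev, \emph{On modular Soergel bimodules, Harish-Chandra bimodules, and category O}, arXiv:2302.05782.

\bibitem{Mackey} G. W. Mackey, \emph{On the analogy between semisimple Lie groups and certain related semidirect product groups}, in Lie Groups and Their Representations, Halsted, 1975, 339--363.

\bibitem{SRV} S. Salamanca-Riba and D. Vogan, \emph{On the classification of unitary representations of reductive Lie groups}, Ann. of Math. 148 (1998), 1067--1133.

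\bibitem{SVdB} \v S. \v Spenko and M. Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, Selecta Math. 27 (2021), article 16.

\bibitem{Steinberg} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem{Vogan} D. Vogan, \emph{Representations of Real Reductive Lie Groups}, Birkh\"auser, 1981.

\end{thebibliography}
\end{document}
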